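\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L^2}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\fD}{\mathfrak D}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{supp}}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title{Scattering theory for the Dirac equation in Kerr-Newman-Anti-de Sitter space-time}
\author{Claude}
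\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove asymptotic completeness for massive charged Dirac fields outside Kerr-Newman-Anti-de Sitter black holes of any admissible rotation, extremal ones included, under boundary conditions that need not have any angular symmetry. For an arbitrary self-adjoint boundary condition, the only possible obstruction is concentration at conformal infinity, and we show that it can occur. The main tool is a flux identity for generalized eigenfunctions. We also compute the asymptotic velocity.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

This paper describes the large time behavior of Dirac fields outside a rotating and charged Anti-de Sitter black hole, for every self-adjoint boundary condition at infinity.

Much is known when the cosmological constant is non-negative. D.~H\"afner and J.-P.~Nicolas \cite{HN} proved asymptotic completeness for massless Dirac fields on non-extremal Kerr black holes, and T.~Daud\'e \cite{Da} treated massive charged fields on Kerr-Newman black holes. T.~Daud\'e and F.~Nicoleau \cite{DN} studied massless fields in the Kerr-Newman-de Sitter case, and J.~Borthwick \cite{Bo} obtained completeness for the extreme Kerr-de Sitter black hole. Mourre theory is the main tool of \cite{HN,Da,Bo}. A different line of work, due to F.~Finster, N.~Kamran, J.~Smoller and S.-T.~Yau \cite{FKSY} and to D.~Batic \cite{Bat}, represents the propagator by separating variables at fixed frequency.

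For a negative cosmological constant $-3/l^2$, infinity is a timelike boundary. A.~Bachelot \cite{Ba} showed that a Dirac field of mass $m$ on Anti-de Sitter space needs a boundary condition exactly when $2ml<1$. On Kerr-Newman-Anti-de Sitter, F.~Belgiorno and S.~Cacciatori \cite{BC} proved essential self-adjointness for $2ml\geq1$ and the absence of eigenvalues in the non-extremal case. G.~Idelon-Riton \cite{IR} proved asymptotic completeness on Schwarzschild-Anti-de Sitter, with the MIT condition when $2ml<1$. His proof uses spherical symmetry to reduce to one space dimension, and then a Mourre estimate. He later showed that the local energy decays at best logarithmically \cite{IR2}. Scattering in the \emph{interior} of Kerr-Newman-Anti-de Sitter black holes is treated by M.~Mokdad and M.~Provci \cite{MP}. For the exterior, we know of no completeness theorem beyond \cite{IR}.

\medskip
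To state our results, fix a Kerr-Newman-Anti-de Sitter black hole with rotation parameter $|a|<l$, extremal or not, and a field of mass $m\geq0$ and charge $q\in\R$. Nothing is assumed small. In a radial coordinate $x$ for which the horizon is $x=-\infty$ and infinity is $x=0$, the equation reads $i\partial_t\psi=N^{-1}Lψ$. Here $L$ is a symmetric first order operator on an $L^2$ space $\cL$ and $N$ is a positive matrix. We denote by $\cH$ the space $\cL$ with the conserved scalar product $\jp{\cdot,N\cdot}$.

A \emph{realization} is a self-adjoint extension $H$ in $\cH$ of $N^{-1}L|_{C_0^\infty}$. We call it \emph{locally compact} if $\chi(H+i)^{-1}$ is compact, where $\chi(x)$ is a cut-off to a small neighborhood of $x=0$. The usual boundary conditions have this property.

\begin{prop}\label{P}
If $2ml\geq1$, there is only one realization, and it is locally compact. If $2ml<1$, the MIT and chiral conditions define locally compact realizations. If $0<2ml<1$, so does the Robin condition \eqref{robin}, for any smooth hermitian coefficient $\Theta(\theta,\varphi)$.
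\end{prop}

Let $b_+$ be the angular velocity of the horizon and $c_+$ the electrostatic energy of the particle there. We define the thresholds
\[
\omega_k=kb_++c_+,\qquad \cT=\{\omega_k;\ k\in\Z+\tfrac12\}.
\]

\begin{theo}[Spectrum]\label{T1}
No realization has singular continuous spectrum. All eigenvalues lie in $\cT$, and there are none if the black hole is not extremal.
\end{theo}

Our comparison operator $H_c$, defined in \eqref{Hc}, is the transport along the principal null directions with reflection at $x=0$. Let $P_{ac}$ be the projection on the absolutely continuous subspace $\cH_{ac}$ of $H$.

\begin{theo}[Asymptotic completeness]\label{T2}
Let $H$ be a locally compact realization. Then the limits
\[
W^\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_c},\qquad
\Omega^\pm=\slim_{t\to\pm\infty}e^{itH_c}e^{-itH}P_{ac}
\]
exist, $W^\pm$ is unitary from $\cL$ onto $\cH_{ac}$, and $\Omega^\pm=(W^\pm)^*$. If the black hole is not extremal, then $\cH_{ac}=\cH$.
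\end{theo}

Without rotation and charge, and for the boundary conditions of \cite{IR}, this is the main theorem of that paper. Next we remove all assumptions on the boundary condition. The states that concentrate at infinity form the spaces
\[
\cH_\infty^\pm=\Big\{\psi\in\cH;\ \lim_{t\to\pm\infty}\|\one_{\{x<-\delta\}}e^{-itH}\psi\|=0\ \text{ for all }\delta>0\Big\}.
\]

\begin{theo}[Arbitrary boundary conditions]\label{T3}
For every realization, $W^\pm$ exists and is isometric, and we have the orthogonal decomposition
\[
\cH=\cH_{pp}\oplus\Ran W^\pm\oplus\cH_\infty^\pm .
\]
Whenever $2ml<1$, there is a realization for which $\cH_\infty^+$ and $\cH_\infty^-$ are non-zero.
\end{theo}

Local compactness therefore cannot be dropped from Theorem \ref{T2}. We will also see that threshold eigenvalues do occur on some extremal black holes.

\begin{theo}[Asymptotic velocity]\label{T4}
Let $H$ be any realization, $P^\pm$ the orthogonal projection on $\Ran W^\pm$, and $\mathcal A=\Gamma_1x$, with $\Gamma_1$ the radial Dirac matrix. For every continuous $J:\R\to\mathbb C$ vanishing at infinity,
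\[
\slim_{t\to\pm\infty}e^{itH}J(\mathcal A/t)e^{-itH}=J(P^\pm).
\]
\end{theo}

We prove all these statements for a larger class of operators. It contains the class of \cite{IR}, and it allows any smooth bounded stationary hermitian potential supported beyond a sphere enclosing the ergoregion.

With rotation, the angular decomposition depends on the frequency, and a general boundary condition couples all angular modes, azimuthal ones included. So the hamiltonian does not reduce to one-dimensional operators. We avoid both Mourre estimates and resolvent estimates. If a state is orthogonal to $\Ran W^+$, its generalized eigenfunctions send nothing into the future horizon, so their radial flux has a sign. Local compactness forces the average of this flux to vanish, and the state must be zero. The expansion we use is that of Yu.~Berezanskii \cite{Be}. The vanishing of the flux is a version of the lemma of J.~W.~Helton and R.~Howe \cite{HH} on traces of commutators with compact operators; we prove it directly.

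Section 2 presents the equation and the class of operators. Section 3 constructs the realizations and studies stationary solutions. Section 4 contains the compactness results and Section 5 the flux identity. Theorems \ref{T1} and \ref{T2} are proved in Section 6, Theorem \ref{T3} in Section 7 and Theorem \ref{T4} in Section 8.

\section{The Kerr-Newman-Anti-de Sitter space-time and the Dirac equation}

We recall the metric and the hamiltonian form of the equation, and then list the properties that the proofs use.

\subsection{The space-time}

Let $M>0$, $Q\in\R$ and $|a|<l$. Set $\rho^2=r^2+a^2\cos^2\theta$, $\Xi=1-a^2/l^2$ and
\[
\Delta_r=(r^2+a^2)\Big(1+\frac{r^2}{l^2}\Big)-2Mr+Q^2,\qquad \Delta_\theta=1-\frac{a^2}{l^2}\cos^2\theta .
\]
The metric is
\[
\frac{\Delta_r}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2-\frac{\rho^2}{\Delta_r}dr^2-\frac{\rho^2}{\Delta_\theta}d\theta^2-\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2 .
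\]
We assume that $\Delta_r$ has a real root and call $r_+$ the largest one. Since $\Delta_r$ is strictly convex, non-negative at $0$ and decreasing there, $r_+$ is positive and is a simple or a double root. The black hole is \emph{extremal} in the second case.

On the exterior $r>r_+$ we use the coordinate $x\in\,]-\infty,0[$ defined by $dx/dr=(r^2+a^2)/\Delta_r$ and $x\to0$ as $r\to\infty$. Then $x=-l^2/r+O(r^{-3})$ at infinity. As $x\to-\infty$, $r-r_+$ decays exponentially in the non-extremal case. In the extremal case $r-r_+=C/|x|+O(x^{-2}\ln|x|)$ with $C>0$.

\subsection{The Dirac equation}

Write $D=-i\partial$. After a rescaling and a chiral rotation of the spinor, the Dirac equation in the Carter frame becomes $iN\partial_t\psi=L\psi$, with
\begin{equation}\label{L}
N=1+A(x)Y,\qquad L=\Gamma_1D_x+A(x)(\fD+Z)+B(x)\Gamma_0+b(x)D_\varphi+c(x).
\end{equation}
This is derived in \cite[Sections 3 and 4]{BC}; one recovers \eqref{L} from the formulas there by reversing $\varphi$ and dividing the spinor by $\Delta_\theta^{1/4}$. Here $\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3,\Gamma_5$ are anticommuting hermitian $4\times4$ matrices of square $1$, and
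\begin{gather*}
A=\frac{\sqrt{\Delta_r}}{r^2+a^2},\qquad B=mrA,\qquad b=\frac{a\Xi}{r^2+a^2},\qquad c=\frac{qQr}{r^2+a^2},\\
Y=\frac{a\sin\theta}{\sqrt{\Delta_\theta}}\,\Gamma_3,\qquad Z=ma\cos\theta\,\Gamma_5,\\
\fD=-i\sqrt{\Delta_\theta}\,\Gamma_2\Big(\partial_\theta+\frac{\cot\theta}2+\frac{\Delta_\theta'}{4\Delta_\theta}\Big)+\frac{\Xi}{\sqrt{\Delta_\theta}\sin\theta}\,\Gamma_3D_\varphi .
\end{gather*}
Spinors are antiperiodic in $\varphi$. Globally, they are sections of two copies of the spinor bundle of $S^2$, and $\fD$ is the Dirac operator of the metric
\[
h=\Delta_\theta^{-1}d\theta^2+\Xi^{-2}\Delta_\theta\sin^2\theta\,d\varphi^2 .
\]
This metric is smooth because $\Delta_\theta=\Xi$ at the poles. The matrices $\Gamma_0,\Gamma_1,\Gamma_5$ are parallel endomorphisms, and $Y$ is the Clifford multiplication by the smooth vector field $a\Xi\Delta_\theta^{-1}\partial_\varphi$.

Let $\cK$ be the space of $L^2$ sections over $S^2$, and let $\cL=L^2(]-\infty,0[;\cK)$. Their scalar products, antilinear in the first variable, are written $\jp{\cdot,\cdot}_\cK$ and $\jp{\cdot,\cdot}$. The scalar product of $\cH$ is $(u,v)=\jp{u,Nv}$.

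\subsection{Generalization}

From now on, $h$ is any smooth rotation invariant metric on $S^2$ and $\fD$ is its Dirac operator. The fields $Y,Z$ are any smooth hermitian endomorphisms that commute with $D_\varphi$ and anticommute with $\Gamma_0$ and $\Gamma_1$. The functions $A,B,b,c$ are real and smooth on $]-\infty,0[$, and we assume the following.
\begin{itemize}
\item[(H1)] As $x\to0$, we have $A\to1/l$ and $b\to0$, while $c$ and $B-\nu/|x|$ stay bounded, for some $\nu\geq0$.
\item[(H2)] As $x\to-\infty$, $|A|+|B|+|b-b_+|+|c-c_+|=O(|x|^{-1})$ and $|A'|+|B'|=O(x^{-2})$.
\item[(H3)] $N$ is bounded below by a positive constant.
\end{itemize}
By (H1), we can fix $x_0<0$ such that
\begin{equation}\label{ell}
|b(x)|\,|\partial_\varphi|_h<|A(x)|\quad\text{on }]x_0,0[\times S^2 .
\end{equation}
We also fix $x_1\in\,]x_0,0[$ and \emph{add to $L$ a smooth bounded hermitian potential $V(x,\theta,\varphi)$ that vanishes for $x\leq x_1$}. In the statements of Section 1, $ml$ is to be replaced by $\nu$, and ``not extremal'' means that $A$ and $B$ are integrable near $-\infty$.

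The black hole satisfies (H1) and (H2) with $\nu=ml$, by Section 2.1. For (H3), note that $\sin^2\theta\leq\Delta_\theta$ and that $Q^2-2Mr<0$ for $r\geq r_+$. Hence
\[
|AY|^2\leq\frac{a^2(1+r^2/l^2)}{r^2+a^2}\leq\frac{a^2(1+r_+^2/l^2)}{r_+^2+a^2}<1 .
\]
Condition \eqref{ell} reads $a^2\Delta_\theta\sin^2\theta<\Delta_r$, which says that $\partial_t$ is timelike. The operators of \cite[Section 2.3]{IR} are obtained for $Y=Z=V=0$, $b=c=0$, $\Gamma_0=-\gamma^0$ and $\Gamma_1=-\gamma^0\gamma^1$.

The product of $\Gamma_1D_x+A\fD-bD_\varphi$ and $L$ has the scalar principal symbol
\begin{equation}\label{symb}
\xi^2+A^2|\eta|_h^2-b^2\eta_\varphi^2 .
\end{equation}
By \eqref{ell}, $L$ is therefore elliptic for $x>x_0$. By a \emph{cut-off} we mean a smooth function $\chi:\,]-\infty,0]\to[0,1]$, supported in $]x_0,0]$ and equal to $1$ near $0$.

\section{Study of the hamiltonian}

We first construct the realizations named in Proposition \ref{P}. We then describe stationary solutions near the horizon and locate the eigenvalues.

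Let $D_{\max}=\{u\in\cL;\ Lu\in\cL\}$, with the graph norm, and let $D_{\min}$ be the closure of $C_0^\infty$ in it. Since $N$ and $N^{-1}$ are bounded, $N^{-1}L$ is self-adjoint in $\cH$ on a given domain if and only if $L$ is self-adjoint in $\cL$ on that domain. The domain of a realization lies between $D_{\min}$ and $D_{\max}$.

\subsection{Description of the domain}

Put $y=-x$ and
\[
S=-i\Gamma_1\Gamma_0,\qquad T=\Gamma_1D_x+\frac\nu y\Gamma_0=y^{\nu S}\,\Gamma_1D_x\,y^{\nu S}.
\]
The hermitian involution $S$ anticommutes with $\Gamma_1$ and commutes with $\fD$. We write $u_\pm=\frac12(1\pm S)u$. A \emph{block} is a joint eigenspace $F\subset\cK$ of $\fD^2$ and $D_\varphi$. Blocks are finite dimensional and invariant under $\Gamma_0,\Gamma_1,\fD$, and their orthogonal sum is $\cK$.

\begin{lem}\label{1d}
Consider $T$ on $L^2(]-\infty,0[;F)$, for a block $F$.
\begin{enumerate}
\item[i)] If $2\nu\geq1$, $T$ is essentially self-adjoint on $C_0^\infty$.
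\item[ii)] If $2\nu<1$, the limit $\beta u=\lim_{y\to0}y^{\nu S}u$ exists on the maximal domain. Each of the two conditions $S\beta u=\pm\beta u$ makes $T$ self-adjoint.
\item[iii)] Multiplication by a cut-off is compact from the maximal domain to $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
With $f=-i\Gamma_1Tu$ we have $\partial_y(y^{\nu S}u)=y^{\nu S}f$. Integrate from $0$ for $u_+$ and from $1$ for $u_-$. For $0<y\leq1$ we get
\begin{equation}\label{bd}
|u_+(y)-y^{-\nu}\beta_+|\leq y^{1/2}\|f\|,\qquad |u_-(y)|\leq|u_-(1)|+\|f\|,
\end{equation}
where the vector $\beta_+$ is controlled by the graph norm of $u$. Away from $0$ the function $u$ is in $H^1$, so
\[
\jp{Tu,v}-\jp{u,Tv}=i\lim_{y\to0}\jp{u,\Gamma_1v}_\cK .
\]
If $2\nu\geq1$, square integrability forces $\beta_+=0$. As $\Gamma_1$ exchanges the eigenspaces of $S$, the limit then vanishes by \eqref{bd}. This gives i).

If $2\nu<1$, then $y^{\nu S}f$ is integrable near $0$, so $\beta u$ exists and the limit is $\jp{\beta u,\Gamma_1\beta v}_\cK$. The functions $\chi y^{-\nu S}v$, $v\in F$, show that $\beta$ is onto $F$. Each space $F\cap\ker(S\mp1)$ is its own orthogonal for the form $\jp{\cdot,\Gamma_1\cdot}_\cK$, which gives ii).

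Finally, \eqref{bd} shows that $\int_0^\delta|u|^2dy\to0$ as $\delta\to0$, uniformly on bounded sets of the maximal domain. Together with Rellich's theorem, this gives iii).
\end{proof}

\subsection{Self-adjointness}

For $2\nu<1$ we define $\beta$ on $D_{\max}$ block by block, and we set
\[
D_\pm=\{u\in D_{\max};\ S\beta u=\pm\beta u\}.
\]
We call $D_+$ the MIT domain and $D_-$ the chiral domain. For $2\nu\geq1$ we set $D_\pm=D_{\max}$.

\begin{prop}\label{sa}
\begin{enumerate}
\item[i)] For every cut-off $\chi$, we have $(1-\chi)D_{\max}\subset D_{\min}$.
\item[ii)] $L$ is self-adjoint on $D_\pm$. If $2\nu\geq1$, then $D_{\min}=D_{\max}$. If $2\nu<1$, the deficiency indices of $N^{-1}L|_{D_{\min}}$ are infinite.
\item[iii)] If the support of the cut-off $\chi_1$ is small enough, then
\begin{equation}\label{est}
\|T\chi_1u\|+\|\fD\chi_1u\|\leq C(\|Lu\|+\|u\|),\qquad u\in D_\pm .
\end{equation}
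\end{enumerate}
\end{prop}

\begin{proof}
The operator $L'=T+A\fD+bD_\varphi$ differs from $L$ by a bounded symmetric operator. It preserves each block, and on each block it is a bounded perturbation of $T$. In particular, every $u\in D_{\max}$ is the limit in graph norm of the finite sums of its block components.

The components of $(1-\chi)u$ are in $H^1$ and vanish near $0$, which gives i). Statement ii) follows from Lemma \ref{1d} by taking direct sums. When $2\nu<1$, every block contributes to $D_{\max}/D_{\min}$, and the two indices are equal because a realization exists.

For iii), let $w\in D_\pm$ have finitely many block components. The operator $\fD$ preserves the boundary condition and anticommutes with $T$, so
\[
\|(T+l^{-1}\fD)w\|^2=\|Tw\|^2+l^{-2}\|\fD w\|^2 .
\]
By (H1) and the ellipticity of $\fD$, if $w$ is supported close enough to $0$, then
\[
\|(A-l^{-1})\fD w+bD_\varphi w\|\leq(2l)^{-1}\|\fD w\|+C\|w\| .
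\]
Apply this to $w=\chi_1u$ for finite sums $u$, and pass to the limit.
\end{proof}

Let $2\nu<1$ and $u\in D_+$. By \eqref{est}, the computation of Lemma \ref{1d} applies to $\chi_1u$ as a $\cK$-valued function. It shows that $\beta u\in\cK$ and $\|u_-(x)\|_\cK=o(|x|^{1/2})$. Conversely, this last bound implies $(\beta u)_-=0$. In the notation of \cite{IR} we have $S=i\gamma^1$, so $D_+$ is the domain used there.

Now let $\Theta(\theta,\varphi)$ be a smooth hermitian endomorphism of the bundle $\ker(S-1)$, extended by $0$ on $\ker(S+1)$. The Robin condition is
\begin{equation}\label{robin}
(\beta u)_-=i\Gamma_1\Theta\,(\beta u)_+ .
\end{equation}
It is local, and in general it commutes with no rotation. To realize it, choose a cut-off $\zeta$ supported in $\{\chi_1=1\}\cap\{y<\delta\}$, and put
\[
G=1+i\zeta y^{2\nu}\Gamma_1\Theta .
\]
Since $\Theta\Gamma_1\Theta=0$, the matrix $G$ has a bounded inverse. The elements of $GD_+$ satisfy \eqref{robin}.

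\begin{prop}\label{rob}
Let $0<2\nu<1$ and let $\delta$ be small. Then $L$ is self-adjoint on $GD_+$, and $G$ is an isomorphism from $D_+$ onto $GD_+$ for the graph norms.
\end{prop}

\begin{proof}
We have $G=y^{-\nu S}G_0y^{\nu S}$, where $G_0=1+i\zeta\Gamma_1\Theta$ satisfies $G_0^*\Gamma_1G_0=\Gamma_1$. Therefore $G^*TG=T+\zeta'y^{2\nu}\Theta$. It follows that $L_1=G^*LG-L$ is formally symmetric and contains only angular derivatives. Its first order coefficients are $O(\delta^{2\nu})$ and supported in $\supp\zeta$, and its other coefficients are bounded. By \eqref{est}, $L_1$ is symmetric on $D_+$ and
\[
\|L_1u\|\leq C\delta^{2\nu}\|Lu\|+C_\delta\|u\| .
\]
For small $\delta$, the Kato-Rellich theorem shows that $G^*LG$ is self-adjoint on $D_+$, with a graph norm equivalent to that of $L$. Both claims follow.
\end{proof}

As $G$ preserves $C_0^\infty$, the domain $GD_+$ defines a realization, which we call the Robin realization.

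\subsection{Stationary solutions}

For $\omega\in\R$ and $k\in\Z+\frac12$, set
\[
\fD_\omega=\fD+Z-\omega Y,\qquad \cM_\omega(x)=A(x)\fD_\omega+B(x)\Gamma_0,\qquad c_k=kb+c .
\]
For $x<x_1$, on $\ker(D_\varphi-k)$, we have
\begin{equation}\label{sep}
L-\omega N=\Gamma_1D_x+c_k-\omega+\cM_\omega .
\end{equation}
The elliptic operator $\fD_\omega$ is self-adjoint and anticommutes with $\Gamma_0$ and $\Gamma_1$. A \emph{channel} at frequency $\omega$ is a joint eigenspace $E$ of $\fD_\omega^2$ and $D_\varphi$. Channels are finite dimensional, consist of smooth sections, and are invariant under all the coefficients of \eqref{sep}. Their orthogonal sum is $\cK$.

In the extremal case $\cM_\omega$ is not integrable at $-\infty$. We remove it by a transformation of Harris-Lutz type \cite{HL}. For $\omega\neq\omega_k$, put
\[
e_\omega(x)=\exp\Big(i\Gamma_1\int_0^x(\omega-c_k)\Big),\qquad j_\omega(x)=\Big(1+\frac{\cM_\omega(x)}{2(\omega-\omega_k)}\Big)e_\omega(x).
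\]
Since $\cM_\omega$ anticommutes with $\Gamma_1$, we find, for smooth $v\in\ker(D_\varphi-k)$ and $x<x_1$,
\begin{equation}\label{err}
(L-\omega N)j_\omega v=\frac{2(c_k-\omega_k)\cM_\omega+\cM_\omega^2-i\Gamma_1\cM_\omega'}{2(\omega-\omega_k)}\,e_\omega v .
\end{equation}
By (H2), the right hand side is $O(x^{-2})$.

Let $u$ be a distribution on $]-\infty,0[\times S^2$ with $(L-\omega N)u=0$. It is smooth for $x>x_0$. There the equation shows that its \emph{flux}
\[
\cF(u)=\jp{u(x),\Gamma_1u(x)}_\cK
\]
does not depend on $x$. For $x<x_1$, we denote by $u_E$ the projection of $u$ on the channel $E$.

\begin{lem}\label{stat}
Assume that $\omega\notin\cT$, or that the horizon is not extremal. Then the limit $\alpha_E=\lim_{x\to-\infty}e_\omega(x)^{-1}u_E(x)$ exists for each channel, and
\[
\cF(u)=\sum_E\jp{\alpha_E,\Gamma_1\alpha_E}_\cK .
\]
If all the $\alpha_E$ vanish, then $u=0$.
\end{lem}

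\begin{proof}
By \eqref{sep}, $u_E$ solves a linear ordinary differential system. If $\omega\neq\omega_k$, write $u_E=j_\omega z$ near $-\infty$, where $j_\omega$ is invertible on $E$. Then \eqref{err} gives $z'=O(x^{-2})z$. If the horizon is not extremal, we may instead write $u_E=e_\omega z$, and again $z$ solves a system with integrable coefficients. In both cases $z$ has a limit $\alpha_E$, which is zero only if $u_E=0$.

The function $\jp{u_E,\Gamma_1u_E}_\cK$ is constant, hence equal to $\jp{\alpha_E,\Gamma_1\alpha_E}_\cK$. Summing over $E$ at a point $x\in\,]x_0,x_1[$ gives the formula.

If all the $\alpha_E$ vanish, then $u=0$ for $x<x_1$. By \eqref{symb}, on $]x_0,0[\times S^2$ the spinor $u$ solves a second order system with smooth coefficients and a real, scalar, elliptic principal part. By Aronszajn's theorem \cite{Ar}, a solution of such a system on a connected set cannot vanish on a non-empty open subset unless it is zero. Thus $u=0$.
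\end{proof}

\subsection{Eigenvalues}

\begin{prop}\label{eig}
The eigenvalues of any realization lie in $\cT$. There are none if the horizon is not extremal.
\end{prop}

\begin{proof}
In the situation of Lemma \ref{stat}, $|u_E(x)|\to|\alpha_E|$ as $x\to-\infty$. If $u\in\cL$, all the $\alpha_E$ are therefore zero, and $u=0$.
\end{proof}

\begin{rem}
Threshold eigenvalues do occur. Take an extremal black hole with $a=0$, and let $q=0$, $V=0$ and $0<2\nu<1$, so that $\cT=\{0\}$. Choose $v\neq0$ with $Sv=v$ and $\fD v=\lambda v$. For $u=p\,v+i\tilde p\,\Gamma_1v$, the equation $Lu=0$ is the real system
\[
p'=Bp-\lambda A\tilde p,\qquad \tilde p'=-B\tilde p-\lambda Ap .
\]
Here $A=A_*/|x|+O(x^{-2}\ln|x|)$ with $A_*>0$. In the variable $\ln|x|$, the system is an integrable perturbation of a constant one with eigenvalues $\pm\gamma$, where $\gamma=A_*(\lambda^2+m^2r_+^2)^{1/2}$. Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL} gives a non-zero real solution which is $O(|x|^{-\gamma})$ at $-\infty$.

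For $|\lambda|$ large we have $\gamma>\frac12$. Since $2\nu<1$, it follows that $u\in\cL$, and $\beta u=p_0v+i\tilde p_0\Gamma_1v$ with $p_0,\tilde p_0$ real. So $0$ is an eigenvalue of the chiral realization if $p_0=0$, and otherwise of the Robin realization with constant coefficient $\tilde p_0/p_0$.
\end{rem}

\section{Compactness results}

We establish three compactness properties: one in the elliptic region, one at infinity, and a global one in which angular derivatives are lost.

\begin{lem}\label{int}
Let $\zeta\in C_0^\infty(]x_0,0[)$. Multiplication by $\zeta$ is compact from $D_{\max}$ to $\cL$. If $H$ is a realization and $g$ is a bounded Borel function with compact support, then $\zeta g(H)$ is trace class.
\end{lem}

\begin{proof}
By interior elliptic regularity, $\zeta$ maps $D_{\max}$ into $H^1$, and $\zeta g(H)$ maps $\cH$ into $H^4$, with fixed compact support. In dimension three, the embeddings of these spaces in $L^2$ are respectively compact and trace class.
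\end{proof}

In particular, local compactness does not depend on the choice of the cut-off.

\begin{proof}[Proof of Proposition \ref{P}]
The realizations were constructed in Propositions \ref{sa} and \ref{rob}. By Lemma \ref{1d} iii), the map $u\mapsto\chi_1u$ from $D_\pm$ to $\cL$ is compact on each block. By \eqref{est}, its part in the blocks where $\fD^2>R^2$ has norm $O(1/R)$. So this map is compact. The Robin case follows, because $G$ commutes with $\chi_1$.
\end{proof}

Let $X$ be the Hilbert space of distributions on $]-\infty,0[\times S^2$ with the norm
\[
\|u\|_X=\big\|\,|x|\jp x^{-7/4}\jp\fD^{-3}u\big\|,\qquad \jp s=(1+s^2)^{1/2}.
\]

\begin{lem}\label{HS}
The inclusion of $D_{\max}$ in $X$ is Hilbert-Schmidt.
\end{lem}

\begin{proof}
Let $\vartheta=|x|/\jp x$. The functions $\vartheta'$ and $\vartheta B$ are bounded, and so are the operators $\jp\fD^{-1}\fD$ and $\jp\fD^{-1}D_\varphi$. Expressing $\partial_xu$ in terms of $Lu$, we see that $u\mapsto\vartheta\jp\fD^{-1}u$ is bounded from $D_{\max}$ to $H^1(]-\infty,0[)\otimes\cK$.

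Multiplication by $\jp x^{-3/4}$ is Hilbert-Schmidt from $H^1(]-\infty,0[)$ to $L^2$, because this function is square integrable. By Weyl's law, $\jp\fD^{-2}$ is Hilbert-Schmidt on $\cK$. The tensor product of these two operators is Hilbert-Schmidt, and the lemma follows.
\end{proof}

\section{The flux identity}

In this section $H$ is any realization, and $\psi\in\cH$ is a state whose spectral measure $\mu$ has compact support. We expand $\psi$ in stationary solutions and compute their mean flux.

\subsection{Eigenfunction expansion}

\begin{lem}\label{exp}
There is a function $\omega\mapsto u_\omega$ in $L^2(\mu;X)$ such that
\begin{equation}\label{expan}
f(H)\psi=\int f(\omega)u_\omega\,d\mu(\omega),\qquad f\in L^2(\mu).
\end{equation}
For $\mu$-almost every $\omega$ we have $(L-\omega N)u_\omega=0$. For $\zeta\in C_0^\infty(]x_0,0[)$, the function $\omega\mapsto\zeta u_\omega$ is in $L^2(\mu;\cL)$.
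\end{lem}

\begin{proof}
The map $f\mapsto f(H)\psi$ is bounded from $L^2(\mu)$ to $D_{\max}$, hence Hilbert-Schmidt into $X$ by Lemma \ref{HS}. It therefore has a unique kernel in $L^2(\mu;X)$, which is \eqref{expan}. By Lemma \ref{int}, $f\mapsto\zeta f(H)\psi$ is Hilbert-Schmidt into $\cL$, and by uniqueness its kernel is $\zeta u_\omega$.

For a test spinor $\phi$ and any $f\in L^2(\mu)$,
\[
\int f(\omega)\jp{(L-\omega N)\phi,u_\omega}\,d\mu=(H\phi,f(H)\psi)-(\phi,Hf(H)\psi)=0 .
\]
Letting $\phi$ run through a countable dense set of test spinors gives the equation.
\end{proof}

\subsection{Vanishing of the mean flux}

\begin{prop}\label{flux}
Assume that $H$ is locally compact, or that $\supp\mu$ has Lebesgue measure zero. Then $\omega\mapsto\cF(u_\omega)$ is $\mu$-integrable and
\[
\int\cF(u_\omega)\,d\mu(\omega)=0 .
\]
\end{prop}

\begin{proof}
Let $\chi$ be a cut-off. It preserves $D(H)$ by Proposition \ref{sa} i), it commutes with $N$, and $i[L,\chi]=\chi'\Gamma_1$. For $\phi\in D(H)$ and $\lambda\in\R$ we thus have
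\begin{equation}\label{comm}
\jp{\phi,\chi'\Gamma_1\phi}=i((H-\lambda)\phi,\chi\phi)-i(\chi\phi,(H-\lambda)\phi).
\end{equation}
Let $\mathcal I_n$ be the set of half-open dyadic intervals $I$ of length $2^{-n}$ with $\mu(I)>0$. The vectors $\psi_I=\mu(I)^{-1/2}\one_I(H)\psi$, $I\in\mathcal I_n$, are orthonormal in $\cH$. Put
\[
s_n=\sum_{I\in\mathcal I_n}\jp{\psi_I,\chi'\Gamma_1\psi_I}.
\]

We first compute the limit of $s_n$. Choose $\zeta\in C_0^\infty(]x_0,0[)$ equal to $1$ on $\supp\chi'$. For $\omega\in I\in\mathcal I_n$, let $w_n(\omega)$ be the $\mu$-average of $\zeta u$ over $I$. By \eqref{expan}, $\zeta\psi_I=\mu(I)^{1/2}w_n(\omega)$, so
\[
s_n=\int\jp{w_n,\chi'\Gamma_1w_n}\,d\mu .
\]
The conditional expectations $w_n$ converge to $\zeta u$ in $L^2(\mu;\cL)$. Since $\int\chi'\,dx=1$, we have $\jp{\zeta u_\omega,\chi'\Gamma_1\zeta u_\omega}=\cF(u_\omega)$. This function is therefore integrable, and $s_n\to\int\cF(u_\omega)\,d\mu$.

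On the other hand, \eqref{comm} with $\lambda\in I$ gives
\[
|s_n|\leq2^{1-n}\sum_{I\in\mathcal I_n}\|\chi\psi_I\|_\cH .
\]
The number $2^{-n}\#\mathcal I_n$ is at most the measure of the $2^{-n}$-neighborhood of $\supp\mu$. It is bounded, and it tends to $0$ if $\supp\mu$ is a null set. In that case $s_n\to0$.

If $H$ is locally compact, then $\chi\one_{\supp\mu}(H)$ is compact. Given $\epsilon>0$, write it as a finite rank operator $K_\epsilon$ plus an operator of norm at most $\epsilon$. By the Cauchy-Schwarz inequality,
\[
|s_n|\leq2^{1-n}\big(\epsilon\,\#\mathcal I_n+(\#\mathcal I_n)^{1/2}\|K_\epsilon\|_{HS}\big)\leq C\epsilon+C_\epsilon2^{-n/2}.
\]
So $s_n\to0$ in this case too.
\end{proof}

\section{Asymptotic completeness}

We construct the wave operators by Cook's method, in a form that relates them to the amplitudes $\alpha_E$. We give the proofs for $t\to+\infty$. For $t\to-\infty$ one exchanges the two eigenspaces of $\Gamma_1$, which only changes the sign of the flux in Proposition \ref{sign}.

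\subsection{Comparison operator}

On $\cL$ we define
\begin{equation}\label{Hc}
H_c=\Gamma_1D_x+b(x)D_\varphi+c(x),\qquad\text{with the condition } Su(0)=u(0).
\end{equation}
More precisely, $H_c$ is the direct sum over $k$ of the self-adjoint operators $\Gamma_1D_x+c_k$, each defined on the $H^1$ functions satisfying this condition. For $b=c=0$ it is the comparison operator of \cite{IR}. In the extremal case, keeping the functions $b$ and $c$ instead of their limits accounts for the long range phase.

Let $\cK_k^-=\ker(D_\varphi-k)\cap\ker(\Gamma_1+1)$ and $\tau_k(x)=\exp(-i\Gamma_1\int_0^xc_k)$. Take a smooth $v\in\cK_k^-$ and $g\in C_0^\infty(\R\setminus\{\omega_k\})$, and write $\hat g(s)=\int g(\omega)e^{-i\omega s}d\omega$. Then
\begin{equation}\label{free}
f=\tau_k\big(\hat g(x)v+\hat g(-x)Sv\big)\quad\text{satisfies}\quad e^{-itH_c}f=\tau_k\big(\hat g(t+x)v+\hat g(t-x)Sv\big).
\end{equation}
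Up to a constant, $g\otimes v\mapsto f$ extends to a unitary map from $\bigoplus_kL^2(\R)\otimes\cK_k^-$ onto $\cL$, which turns multiplication by $\omega$ into $H_c$. So the states \eqref{free} span a dense subspace, and $H_c$ is purely absolutely continuous. Moreover, for all $R>0$,
\begin{equation}\label{esc}
\slim_{t\to\pm\infty}\one_{\{x>-R\}}e^{-itH_c}=0 .
\end{equation}

\subsection{Existence of the wave operators}

Fix a cut-off $\chi$ equal to $1$ near $[x_1,0]$. For $g$ and $v$ as above, set
\[
\cR_\omega v=(L-\omega N)(1-\chi)j_\omega v,\qquad R_t=\int g(\omega)e^{-i\omega t}\,\cR_\omega v\,d\omega .
\]

\begin{prop}\label{cook}
For every realization, $W^+$ exists, is isometric from $\cL$ to $\cH$, and intertwines $H_c$ and $H$. For $f$ as in \eqref{free},
\begin{equation}\label{W}
W^+f=i\int_{\R}e^{itH}N^{-1}R_t\,dt,\qquad\text{and}\qquad\big\|\jp x^{3/4}\jp\fD^3R_t\big\|\leq C\jp t^{-5/4}.
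\end{equation}
\end{prop}

\begin{proof}
We have $e_\omega v=e^{-i\omega x}\tau_kv$, and $\cM_\omega$ is affine in $\omega$. By \eqref{err},
\[
\cR_\omega v=\frac{e^{-i\omega x}}{\omega-\omega_k}\sum_{p=0}^2\omega^pv_p(x),\qquad\|\jp\fD^3v_p(x)\|_\cK\leq C\jp x^{-2},
\]
with $v_p$ supported in $x<x_1$. Hence $R_t=\sum_p\hat g_p(t+x)v_p(x)$, where the functions $g_p=\omega^pg/(\omega-\omega_k)$ are in $C_0^\infty$. Each $\hat g_p$ is a Schwartz function, and $\jp x^{-1}\leq C\jp t^{-1}\jp{t+x}$. This proves the estimate in \eqref{W}.

Now put $\Psi_t=(1-\chi)\int g(\omega)e^{-i\omega t}j_\omega v\,d\omega$. The same argument gives
\[
\Psi_t=(1-\chi)\,\hat g(t+x)\,\tau_kv+O(\jp t^{-1})\quad\text{in }\cL .
\]
Thus $\Psi_t\to0$ as $t\to-\infty$, and $\Psi_t-e^{-itH_c}f\to0$ as $t\to+\infty$. By Proposition \ref{sa} i), $\Psi_t\in D_{\min}$, and
\[
\frac d{dt}\,e^{itH}\Psi_t=ie^{itH}N^{-1}R_t .
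\]
Integration over $\R$ proves that $W^+f$ exists and is given by \eqref{W}. Existence on $\cL$ follows by density. Since $N\to1$ as $x\to-\infty$, \eqref{esc} shows that $W^+$ is isometric. The intertwining relation follows from the definition of $W^+$.
\end{proof}

Consequently $\Ran W^+$ is closed, reduces $H$, and is contained in $\cH_{ac}$.

\subsection{Completeness}

\begin{prop}\label{sign}
Let $H$ be any realization. Let $\psi$ be orthogonal to $\Ran W^+$, with spectral measure $\mu$ supported in a compact subset of $\R\setminus\cT$. Then, for $\mu$-almost every $\omega$, we have $\cF(u_\omega)\geq0$, with equality only if $u_\omega=0$.
\end{prop}

\begin{proof}
The spinor $R_t$ is supported in $x<x_1$, so \eqref{W} gives
\[
|\jp{R_t,u_\omega}|\leq C\jp t^{-5/4}\|u_\omega\|_X .
\]
We may therefore combine \eqref{W} and \eqref{expan} with Fubini's theorem and Fourier inversion:
\[
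0=(W^+f,\psi)=-i\iint e^{-i\omega t}\jp{R_t,u_\omega}\,dt\,d\mu=-2\pi i\int\overline{g(\omega)}\,\jp{\cR_\omega v,u_\omega}\,d\mu .
\]
As $g$ is arbitrary, we obtain, for $\mu$-almost every $\omega$,
\begin{equation}\label{orth}
\jp{\cR_\omega v,u_\omega}=0 .
\end{equation}
For fixed $\omega$ and $k$, the left hand side is continuous in $v$ for the norm $\|\jp\fD^5v\|_\cK$. Using countable dense sets, we find a single $\mu$-null set outside which \eqref{orth} holds for all $k$ and all smooth $v\in\cK_k^-$.

Fix such an $\omega$, for which moreover $(L-\omega N)u_\omega=0$. Let $E$ be a channel at this frequency, and let $v\in E$ satisfy $\Gamma_1v=-v$. The function $(1-\chi)j_\omega v$ takes its values in $E$ and is supported in $x<x_1$. An integration by parts gives
\[
0=\jp{\cR_\omega v,u_\omega}=-i\lim_{x\to-\infty}\jp{\Gamma_1j_\omega(x)v,(u_\omega)_E(x)}_\cK=i\jp{v,\alpha_E}_\cK .
\]
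Hence $\Gamma_1\alpha_E=\alpha_E$ for every channel. By Lemma \ref{stat}, $\cF(u_\omega)=\sum_E\|\alpha_E\|_\cK^2$, and this vanishes only if $u_\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $\phi$ be orthogonal to $\Ran W^+$, and let $K\subset\R\setminus\cT$ be compact. Assume that $H$ is locally compact, or that $K$ is a null set. Then Propositions \ref{flux} and \ref{sign} both apply to $\psi=\one_K(H)\phi$. Together they give $u_\omega=0$ almost everywhere. By \eqref{expan},
\begin{equation}\label{key}
\one_K(H)\phi=0 .
\end{equation}

First let $H$ be arbitrary and let $\phi$ belong to its singular continuous subspace. Then $\phi\perp\Ran W^+$. Its spectral measure is carried by a null set and does not charge the countable set $\cT$. By inner regularity and \eqref{key}, $\phi=0$. With Proposition \ref{eig}, this proves Theorem \ref{T1}.

Now let $H$ be locally compact, and let $\phi\in\cH_{ac}$ be orthogonal to $\Ran W^+$. Then \eqref{key} holds for every compact $K\subset\R\setminus\cT$, so $\phi=0$. Hence $W^+$ is unitary onto $\cH_{ac}$. For $\psi=W^+f$ we have
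\[
\|e^{itH_c}e^{-itH}\psi-f\|\leq C\|\psi-e^{itH}e^{-itH_c}f\|_\cH\to0 .
\]
So $\Omega^+$ exists and equals $(W^+)^*$. The last statement of Theorem \ref{T2} follows from Theorem \ref{T1}.
\end{proof}

\section{Arbitrary boundary conditions}

We prove Theorem \ref{T3} by comparing a given realization with a fixed locally compact realization $H_0$, which exists by Proposition \ref{P}.

We use Pearson's theorem \cite[Theorem XI.7]{RS}. It states that if $H',H''$ are self-adjoint, $J$ is bounded, and the form $H'J-JH''$ is given by a trace class operator, then $e^{itH'}Je^{-itH''}P_{ac}(H'')$ converges strongly as $t\to\pm\infty$. The two operators may act on different Hilbert spaces.

\subsection{Decomposition of the Hilbert space}

Let $H$ be any realization. The existence and isometry of $W^+$ are given by Proposition \ref{cook}.

The three spaces of Theorem \ref{T3} are mutually orthogonal. Indeed, as $t\to+\infty$, states in $\Ran W^+$ leave every region $x>-R$ by \eqref{esc}, states in $\cH_\infty^+$ leave every region $x<-\delta$, and states in $\cH_{pp}$ stay in a compact subset of $\cH$. By Theorem \ref{T1}, it remains to decompose a state $\psi\in\cH_{ac}$.

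Let $\chi$ be a cut-off, $g\in C_0^\infty(\R)$ and $J=(1-\chi)g(H)$. By Proposition \ref{sa} i), $J$ maps into $D(H_0)$, and
\[
H_0J-JH=iN^{-1}\chi'\Gamma_1g(H).
\]
This operator is trace class by Lemma \ref{int}. By Pearson's theorem and density, the limit
\[
\psi_0=\lim_{t\to+\infty}e^{itH_0}(1-\chi)e^{-itH}\psi
\]
exists. The map $\psi\mapsto\psi_0$ is bounded and intertwines $H$ and $H_0$, so $\psi_0$ is absolutely continuous for $H_0$. Theorem \ref{T2}, applied to $H_0$, gives $f\in\cL$ such that
\[
(1-\chi)e^{-itH}\psi-e^{-itH_c}f\to0 .
\]
Put $\psi'=\psi-W^+f\in\cH_{ac}$. By \eqref{esc}, $(1-\chi)e^{-itH}\psi'\to0$. By Lemma \ref{int} and absolute continuity, we also have $\zeta e^{-itH}\psi'\to0$ for all $\zeta\in C_0^\infty(]x_0,0[)$. Hence $\psi'\in\cH_\infty^+$, which proves the decomposition.

\subsection{A realization that is not complete}

J.~Brasche and H.~Neidhardt \cite{BN} showed that infinite deficiency indices can be used to create absolutely continuous spectrum. The construction below is in the same spirit.

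Let $2\nu<1$. The deficiency space $\cN=\{u\in D_{\max};\ N^{-1}Lu=iu\}$ is infinite dimensional by Proposition \ref{sa}. For $u\in\cN$ and any cut-off $\chi$,
\[
(1-\chi)u=i(H_0-i)^{-1}N^{-1}\chi'\Gamma_1u .
\]
By Lemma \ref{int}, $1-\chi$ is therefore compact on $\cN$. The operator $(H_0+i)^{-1}\chi$ is compact because $H_0$ is locally compact. So $(H_0+i)^{-1}$ is compact on $\cN$, and there is an orthonormal family $(\phi_n)_{n\in\Z}$ in $\cN$ with
\[
\sum_n\|(H_0+i)^{-1}\phi_n\|_\cH<\infty .
\]
Let $\mathcal E$ be its closed span and $\iota:\mathcal E\to\cH$ the inclusion. Let $U$ be the unitary operator on $\cH$ defined by $U\phi_n=\phi_{n+1}$ and $U=1$ on $\mathcal E^\perp$.

The unitary operator $(H_0-i)(H_0+i)^{-1}U$ coincides with the Cayley transform of $H_0$ on $\cN^\perp$. By von Neumann's theory, it is the Cayley transform of a realization $H$. The bilateral shift $U|_{\mathcal E}$ is the Cayley transform of a purely absolutely continuous self-adjoint operator $H_1$ on $\mathcal E$. From these definitions,
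\[
K:=(H+i)^{-1}\iota-\iota(H_1+i)^{-1}=(H_0+i)^{-1}U\iota ,
\]
so $K$ is trace class.

For $J=(H+i)^{-1}\iota(H_1+i)^{-1}$ we have $HJ-JH_1=-K$, and $J-\iota(H_1+i)^{-2}$ is compact. By Pearson's theorem and density, the limits
\[
\psi^\pm=\lim_{t\to\pm\infty}e^{itH}\iota\,e^{-itH_1}\phi_0
\]
exist. They have norm $1$. For every cut-off $\chi$, the operator $(1-\chi)\iota$ is compact, and $e^{-itH_1}\phi_0$ tends weakly to $0$. Hence $(1-\chi)e^{-itH}\psi^\pm\to0$ as $t\to\pm\infty$, that is, $\psi^\pm\in\cH_\infty^\pm$. This completes the proof of Theorem \ref{T3}.

\section{Asymptotic velocity}

We compute the limit separately on the three spaces of Theorem \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T4}]
The operators $J(\mathcal A/t)$ are uniformly bounded on $\cH$. For a state \eqref{free}, the second term of $e^{-itH_c}f$ tends to $0$ as $t\to+\infty$. On the first term, $J(\mathcal A/t)$ acts as $J(-x/t)$. The change of variable $s=t+x$ and dominated convergence then give
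\[
(J(\mathcal A/t)-J(1))e^{-itH_c}f\to0 .
\]
By density this holds for all $f\in\cL$. Hence $e^{itH}J(\mathcal A/t)e^{-itH}\psi\to J(1)\psi$ for $\psi\in\Ran W^+$.

If $\psi\in\cH_{pp}\oplus\cH_\infty^+$, then
\[
\lim_{R\to\infty}\limsup_{t\to+\infty}\|\one_{\{x<-R\}}e^{-itH}\psi\|=0 .
\]
Since $J(\mathcal A/t)\to J(0)$ uniformly on $x\geq-R$, the limit for such a state is $J(0)\psi$. Altogether the limit is $J(1)P^++J(0)(1-P^+)=J(P^+)$. The case $t\to-\infty$ is the same.
\end{proof}

In particular, for a locally compact realization on a non-extremal black hole, the asymptotic velocity is the identity.

\end{document}
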